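\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\eps{\epsilon}
\newcommand\sa{\mathsf a}
\newcommand\sbb{\mathsf b}
\newcommand\scc{\mathsf c}
\newcommand\Rt{\mathcal R}
\newcommand\Mon{\mathcal P}
\newcommand\tp{\mathrm p}
\newcommand\ti{\mathrm i}
\newcommand\tc{\mathrm c}
\newcommand\tO{\mathrm o}
\newcommand\tm{\mathrm m}
\newcommand\hC{\hat{\mathrm C}}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Brauer loop schemes and the qKZ equation]{Brauer loop schemes and the qKZ equation:\\ one proof for all boundary conditions}
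\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ponsaing and Zinn-Justin that the multidegrees of the components of the Brauer loop schemes form the minimal polynomial solution of the Brauer quantum Knizhnik--Zamolodchikov (qKZ) system. The periodic, identified, closed, open and mixed boundary conditions are treated together. The geometry rests on two elementary reductions of matrices, and the equation attached to the Temperley--Lieb generators is obtained by counting zeros. We also find that all five schemes are equidimensional, and that every polynomial solution is a multiple of the geometric one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
De Gier and Nienhuis \cite{dGN} noticed that degrees of certain varieties of matrices occur in the ground state of the periodic Brauer loop model. The inhomogeneous model was solved in \cite{DFZJ}, and with closed boundaries in \cite{DF}. Knutson and Zinn-Justin \cite{KZJ1,KZJ2} explained the observation by means of the Brauer loop scheme. Its components are indexed by link patterns, and their multidegrees solve a qKZ system of type $\hat{\mathrm A}$.

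Ponsaing and Zinn-Justin \cite{PZJ} added to this periodic case ($\tp$) four cases of type $\hC$: identified ($\ti$), closed ($\tc$), open ($\tO$) and mixed ($\tm$). Their proof begins with a classification of Borel orbits of square-zero matrices. It then lists the components of several hyperplane sections, and finds their multiplicities from tangent spaces, one configuration of chords at a time. It is written out in types $\ti$ and $\tc$. In types $\tO$ and $\tm$ the orbit classification met an obstacle, and the description of the components is stated there as a conjecture.

\subsection{Results}
We prove the main theorem of \cite{PZJ} in all five types.
\begin{thm*}
The multidegrees of the components of a Brauer loop scheme, weighted by powers of $2$, satisfy the qKZ system and the recurrence relations. Up to normalization, there is no other polynomial solution.
\end{thm*}
The precise statement is Theorem~\ref{thm:main}. No result of \cite{PZJ}, or of the earlier papers on the loop model, is assumed. We use the standard properties of multidegrees, and the Yang--Baxter and reflection equations.

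Section~\ref{sec:qkz} sets up the qKZ system. In Section~\ref{sec:schemes} we give two ways to lower the size of the scheme: block diagonalization according to the eigenvalues of $M^2$, and elimination of a nonzero entry next to the diagonal. They determine all the irreducible components by induction. Equidimensionality will follow; it is due to Rothbach \cite{Ro} in type $\tp$ and was conjectured in type $\hC$ in \cite{PZJ}.

Section~\ref{sec:main} proves the theorem. The second reduction gives the recurrence relations, and the first one reduces the boundary equations to systems with at most two sites. The equation for the crossing $f_i$ comes from the two eigenlines of a $2\times2$ matrix. There remains the equation for $e_i$, which accounts for much of the work in \cite{PZJ}. We do not interpret it geometrically. Instead we show that its defect is a polynomial with more linear factors than its degree allows. No orbit is classified and no tangent space is computed at any stage.

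Several ideas are borrowed. The invariants $s_j$ and the method of sweeping by $SL_2$ and cutting by a hypersurface come from \cite{DFZJ,KZJ1,KZJ2}; the method goes back to Hotta \cite{Ho}. In type $\tp$ the $e_i$ equation was already deduced algebraically in \cite{KZJ1}, from the solution built in \cite{DFZJ} out of one explicit component. Determining polynomials by their recurrences is a standard device in \cite{DFZJ,DF,PZJ}. The rank two identities in Section~\ref{sec:e} are versions of identities in \cite[\S2.3]{PZJ}, and our uniqueness proof follows the outline given there. Lemma~\ref{lm:split} is a form of Hensel's lemma, familiar from the reduction to Levi subgroups for affine Springer fibers \cite{KL}. Lemma~\ref{lm:elim} is Gaussian elimination onto a Slodowy-type slice.

\subsection{Nodes and roots}
Let $L\ge0$ be the number of sites. Put $n=L$ in type $\tp$ and $n=2L$ in type $\hC$. Put
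\[
N=n,\quad \eps=s\quad\text{in types }\tp,\ti,\tc;\qquad\qquad N=2n,\quad \eps=2s\quad\text{in types }\tO,\tm .
\]
Let $\Gamma$ be the group of permutations of $\Z$ generated by $j\mapsto j+n$ and, in type $\hC$, by $j\mapsto1-j$. Its orbits are represented by the sites $1,\dots,L$. On pairs, the two generators act by $(j,k)\mapsto(j+n,k+n)$ and $(j,k)\mapsto(1-k,1-j)$. Our variables are $A,s,z_1,\dots,z_L$. We define $z_j$ for all $j\in\Z$ by $z_{j+n}=z_j+s$ and, in type $\hC$, $z_{1-j}=-z_j-s$.

The \emph{nodes} of the Dynkin diagram are the orbits $\Gamma(i,i+1)$. In type $\tp$ with $L\ge2$ they are $i=1,\dots,L$, arranged in a cycle, and all are \emph{bulk} nodes. In type $\hC$ they form a chain $i=0,\dots,L$, whose ends $0$ and $L$ are \emph{boundary} nodes. Both ends are \emph{closed} in type $\tc$, and the node $0$ is closed in type $\tm$. All other boundary nodes are \emph{open}.

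Let $\tau_i$ be the permutation of $\Z$ that exchanges $j$ and $j+1$ for every $(j,j+1)\in\Gamma(i,i+1)$. It commutes with $\Gamma$, and acts on functions by $z_j\mapsto z_{\tau_i(j)}$. We write
\[
\alpha_i=z_i-z_{i+1},\qquad \partial_i=\alpha_i^{-1}(1-\tau_i),\qquad B=2A-\eps,\qquad r(u)=(A+u)(B-u).
\]
Thus $\alpha_0=-2z_1-s$ and $\alpha_L=2z_L$ in type $\hC$. For a linear form $\gamma$, let $H_\gamma$ be the hyperplane $A+\gamma=0$.

\section{The Brauer qKZ system}\label{sec:qkz}
\subsection{Link patterns}
In a \emph{link pattern} each site is linked either to another site, by a \emph{chord}, or to an open boundary. The exception is that in types $\tp,\tc$ with $L$ odd, exactly one site is unpaired. In type $\ti$ the two boundaries are not distinguished. Set
\[
m_\pi=2^{\#\{\text{links of }\pi\}+\#\{\text{unpaired sites of }\pi\}}.
\]
An \emph{arch} at a bulk node $i$ is a chord between $i$ and $i+1$. An arch at an open node is a link from the neighbouring site to that boundary. Let $\varphi_i$ be the operator that inserts an arch at $i$. It raises the size by $2$ in the bulk and by $1$ at a boundary.

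For a bulk node, $f_i$ exchanges the sites $i$ and $i+1$, while $e_i$ joins the two strands that end at these sites and then places an arch there. For an open node, $e_i$ attaches the strand that ends at the neighbouring site to the boundary, and then places an arch. A closed loop is replaced by the factor $\beta=2(B-A)/B$, and a strand with both ends on boundaries by the factor $1$.

\subsection{Exchange relations}
We use a single symbol for the $R$- and $K$-matrices:
\[
\check R_i(u)=\frac{B(A-u)+Bu\,e_i+u(A-u)f_i}{r(u)},\qquad
\check R_i(u)=\frac{A-u+2u\,e_i}{A+u},\qquad
\check R_i(u)=1,
\]
for a bulk, open and closed node respectively. In the first two cases $\check R_i(u)\varphi_i=\varphi_i$, and $\check R_i(A)$ is a multiple of $e_i$. On vectors $\Psi=\sum_\pi\psi_\pi\,\pi$ with rational components, define
\[
T_i\Psi=\check R_i(-\alpha_i)\,\tau_i\Psi .
\]
The \emph{qKZ system} consists of the exchange relations $T_i\Psi=\Psi$, that is $\check R_i(\alpha_i)\Psi=\tau_i\Psi$, at all nodes. In type $\tp$ it also includes the rotation equation
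\begin{equation}\label{eq:rot}
\sigma\Psi(z_1,\dots,z_L)=\Psi(z_2,\dots,z_L,z_1+s),
\end{equation}
where $\sigma$ lowers the labels of all sites by one. The relation at the node $L$ then follows from the others.

The $T_i$ satisfy the Coxeter relations of the affine Weyl group. They are involutions, and $T_jT_k\cdots=T_kT_j\cdots$, with two factors on each side for nonadjacent nodes, three for adjacent bulk nodes ($L\geq3$), and four for a bulk node next to a boundary node. These are the unitarity, Yang--Baxter and reflection equations for the $O(\beta)$-invariant $R$-matrix \cite{ZZ} and the trivial or $O(\beta-1)$-invariant $K$-matrix \cite[(4.5)]{Gh}.\footnote{These references work in tensor powers of $\C^\beta$, where a boundary $e_i$ is the projection onto a unit vector. The diagrams on at most three strands act independently for large integers $\beta$, and the coefficients are rational in $\beta$. So the equations hold as identities of diagrams.}

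If $\gamma=z_a-z_b$ with $a<b$, then $\check R_j(-\alpha_j)$ has no pole along $H_\gamma$. Hence
\begin{equation}\label{eq:transport}
F=0\text{ on }H_{\tau_j\gamma}\quad\Longrightarrow\quad T_jF=0\text{ on }H_\gamma .
\end{equation}

Let us write the relations in components. For $\pi$ with an arch at $i$, put $\Sigma_\pi=\sum_{\rho\ne\pi,\ e_i\rho=\pi}\psi_\rho$. First let $i$ be a bulk node. If $\pi$ has no arch at $i$, the $\pi$-component of $\check R_i(\alpha_i)\Psi-\tau_i\Psi$ vanishes if and only if
\begin{equation}\label{eq:f}
(B-\alpha_i)(-\partial_i)\frac{\psi_\pi}{A+\alpha_i}=\frac{\psi_\pi+\psi_{f_i\pi}}{A+\alpha_i}.
\end{equation}
If $\pi$ has an arch at $i$, this component equals
\begin{equation}\label{eq:e}
\alpha_i\Big(\partial_i\psi_\pi+\frac{B\,\Sigma_\pi}{r(\alpha_i)}\Big).
\end{equation}
At a closed node the relation says that $\tau_i\psi_\pi=\psi_\pi$. At an open node it says that
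\begin{align}
\partial_i\frac{\psi_\pi}{A+\alpha_i}&=0&&\text{if $\pi$ has no arch at $i$},\label{eq:K1}\\
(A+\alpha_i)(-\partial_i)\psi_\pi&=2\Sigma_\pi&&\text{if $\pi$ has an arch at $i$}.\label{eq:K2}
\end{align}

\subsection{Recurrence factors}\label{sec:p}
Let $i$ be a node that is not closed, with $i<L$ in type $\tp$. Partition $\Z$ into the sets
\[
\sa=\{j:(j,j+1)\in\Gamma(i,i+1)\},\qquad \sbb=\sa+1,\qquad \scc=\Z\setminus(\sa\cup\sbb).
\]
With $c$ running over the elements of $\scc$ such that $i-N<c<i$, define a polynomial on $H_{\alpha_i}$ by
\begin{equation}\label{eq:p}
p_i=2\kappa_i\prod_c r(z_c-z_i)\quad\text{($i$ bulk)},\qquad
p_i=2\kappa_i\prod_c (A+z_c-z_i)\quad\text{($i$ open)}.
\end{equation}
At an open node, $\kappa_i=2A-s$ in type $\tO$ and $\kappa_i=1$ otherwise. At a bulk node, with $w_-=A-2z_i-s$ and $w_+=A+2z_{i+1}$,
\[
\kappa_i=\begin{cases}
1&\tp,\tc,\\
w_-w_+&\ti,\\
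(A-s)(2A-s)\,w_-(w_--s)\,w_+(w_+-s)&\tO,\\
(A-s)(2A-s)\,(w_--s)\,w_+&\tm.
\end{cases}
\]
Since $r(A+u)=r(-u-\eps)$, these are the proportionality factors of \cite[\S2.3.3]{PZJ}. If $k\neq i$ is not adjacent to $i$, then $\tau_k$ permutes the indices $c$, so it fixes $p_i$.

In types $\ti$ and $\tO$, the substitution $z_j\mapsto-z_{L+1-j}-s/2$ sends $\alpha_i$ to $\alpha_{L-i}$ and $p_i$ to $p_{L-i}$. Computations with these polynomials at an open boundary will therefore be done at the right end only.

Finally, define
\[
\begin{array}{c|ccccc}
&\tp&\ti&\tc&\tO&\tm\\\hline
d_L&\lfloor (L-1)^2/2\rfloor&L(L-1)&2\lfloor (L-1)^2/2\rfloor&L(2L-1)&2L(L-1)
\end{array}
\]
Counting factors shows that $\deg p_i$ is $d_L-d_{L-2}$ at a bulk node and $d_L-d_{L-1}$ at an open node.

\section{The Brauer loop schemes}\label{sec:schemes}
\subsection{Definitions}
All matrices are indexed by $\Z$, satisfy $M_{j+N,k+N}=M_{jk}$, and have finitely many nonzero diagonals below the main one. The \emph{length} of the position $(j,k)$ is $k-j$, and $\ord M$ is the least length of a nonzero entry. The matrix $t=(\delta_{j+N,k})$ is central.

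In type $\hC$ let $\eta_j=1$ for $j\equiv1,\dots,N/2\pmod N$, and $\eta_j=-1$ otherwise. Define
\[
M^\dagger_{jk}=\eta_j\eta_k\,M_{1-k,1-j},\qquad
M^\ddagger_{jk}=\eta_{j+L}\eta_{k+L}\,M_{2L+1-k,2L+1-j},
\]
the second in types $\tO,\tm$ only. These adjoints are commuting anti-involutions that fix $t$. The words \emph{self-adjoint} and \emph{skew-adjoint} refer to all the adjoints in use; in type $\tp$ they impose nothing. Let $V$ be the space of matrices with $\ord M\ge1$ such that
\[
M=-M^\dagger\ \ (\ti),\qquad M=M^\dagger\ \ (\tc),\qquad M=-M^\dagger=-M^\ddagger\ \ (\tO),\qquad M=M^\dagger=-M^\ddagger\ \ (\tm).
\]
In type $\hC$, a position is on the \emph{left axis} if $j+k\equiv1\pmod{4L}$, and on the \emph{right axis} if $j+k\equiv 2L+1\pmod{4L}$. These are the positions fixed, up to periodicity, by an adjoint, and that adjoint changes the sign of the entry. Hence self-adjoint matrices vanish on both axes. The space $V$ has one coordinate for each $\Gamma$-orbit of positions of positive length, except those on the axis of a closed boundary.

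Our object is
\[
E=\{M\in V:\ \ord M^2\ge N\},
\]
with its reduced structure. The equations involve only entries of length less than $N$. Forgetting the other entries gives the Brauer loop scheme $E_N^{\mathrm a}$ of \cite{PZJ}, up to nilpotents. For $M\in V$ we write
\[
x_i=M_{i,i+1},\qquad X=t^{-1}M^2,\qquad s_j=X_{jj}.
\]
The matrix $X$ is self-adjoint and commutes with $M$, and $s_j$ depends only on $\Gamma j$. We have $M\in E$ exactly when $X$ is upper triangular.

Each subvariety of $V$ considered below is defined by conditions on finitely many entries. Its components, codimension and multidegree are computed in any sufficiently large finite-dimensional quotient of $V$, and dimensions are compared in a common quotient.

\subsection{Group action and multidegrees}\label{sec:group}
A torus acts on $V$ and preserves $E$, the entry $M_{jk}$ having weight $A+z_j-z_k$. The multidegree $\mdeg Z$ of an invariant subvariety or cycle $Z$ is its class in the equivariant Chow ring of $V$ \cite{Br,MS}. A subscript will indicate another ambient space. The multidegree of a variety is a nonzero homogeneous polynomial, whose degree is the codimension. Taking the divisor of a function multiplies the class by the weight of that function.

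For a node $i$ let $V_i=V\cap\{x_i=0\}$. If $i$ is closed then $V_i=V$. Otherwise $\mdeg Z=(A+\alpha_i)\mdeg_{V_i}Z$ for $Z\subset V_i$.

Let $G_i$ consist of the matrices $g$ that agree with the identity outside the diagonal blocks $\{j,j+1\}$, $(j,j+1)\in\Gamma(i,i+1)$, have determinant $1$ on these blocks, and are inverse to their adjoints. The block $\{i,i+1\}$ identifies $G_i$ with $SL_2$. This group acts on $V_i$ by conjugation. Its upper triangular subgroup $G_i^+$ preserves $E$, and hence each component of $E$. For a cycle $Z$ in $V_i$ invariant under $G_i^+$ and the torus, the sweeping map $\mu:G_i\times^{G_i^+}Z\to V_i$ is proper. Localization at the two fixed points of $G_i/G_i^+=\mathbb P^1$ gives the standard formula
\begin{equation}\label{eq:sweep}
\mdeg_{V_i}\mu_*[G_i\times^{G_i^+}Z]=-\partial_i\mdeg_{V_i}Z .
\end{equation}
In particular $\mdeg_{V_i}Z$ is $\tau_i$-invariant when $Z$ is $G_i$-invariant.

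Let $q$ be the block $\{i,i+1\}$ of $X$; the group $G_i$ conjugates it. If $M\in G_i\cdot(E\cap V_i)$, then $X$ is upper triangular apart from $q$ and its images under $\Gamma$. So such an $M$ lies in $E$ if and only if $q_{21}=0$. At a boundary node, self-adjointness makes $q$ scalar. Therefore
\begin{equation}\label{eq:bdinv}
\text{for a boundary node $i$, the group $G_i$ preserves $E\cap V_i$, its components, and all $s_j$.}
\end{equation}

\subsection{Two reductions in size}
Let $\{1,\dots,L\}=I\sqcup J$. Numbering $\Gamma I$ in increasing order, with $I$ sent to $1,\dots,|I|$, respects $t$ and the adjoints. So the elements of $E$ supported on $\Gamma I\times\Gamma I$ form the scheme $E(I)$ of the same type and of size $|I|$. Call a position \emph{mixed} if one index is in $\Gamma I$ and the other is in $\Gamma J$. Let $\mathfrak o$ be the space of skew-adjoint upper triangular matrices supported on mixed positions. A superscript $\circ$ denotes the open condition that $s_j\ne s_k$ for all $j\in I$ and $k\in J$.

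\begin{lm}\label{lm:split}
The map $(\xi,M_1,M_2)\mapsto \exp(\xi)(M_1+M_2)\exp(-\xi)$ is an isomorphism
\[
\mathfrak o\times\big(E(I)\times E(J)\big)^\circ\longrightarrow E^\circ .
\]
The image has the same $s_j$ and $x_j$ as $M_1+M_2$.
\end{lm}
\begin{proof}
The last claim holds because $\exp(\xi)$ is unipotent upper triangular. Let $M\in E^\circ$, and let $\xi$ be any upper triangular matrix supported on mixed positions. A mixed entry $(j,k)$ of $X'=\exp(-\xi)X\exp(\xi)$ equals $(s_j-s_k)\xi_{jk}$ plus a polynomial in entries of $X$ and shorter entries of $\xi$. So exactly one $\xi$ makes all these entries vanish, and its entries are regular functions on $E^\circ$. Minus an adjoint of $\xi$ has the same property, so $\xi\in\mathfrak o$.

Now $M'=\exp(-\xi)M\exp(\xi)$ commutes with $X'$. At a shortest nonzero mixed entry of $M'$ this would give $(s_j-s_k)M'_{jk}=0$. Hence there is no such entry, and $M'=M_1+M_2$.
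\end{proof}

Next let $i,\sa,\sbb,\scc$ be as in Section~\ref{sec:p}. We write $M_{\sa\sbb}$ for the part of $M$ supported on $\sa\times\sbb$, and so on. Let $E'$ be the scheme on the index set $\scc$; its size is $L-2$ or $L-1$.

\begin{lm}\label{lm:elim}
The components $Z$ of $E$ on which $x_i$ is not identically zero are in bijection with the components $Z'$ of $E'$, in such a way that
\[
2\mdeg Z=p_i\mdeg Z'\quad\text{on }H_{\alpha_i}.
\]
If $M\in E$ has $x_i\ne0$ and is block diagonal for $(\sa\cup\sbb)\sqcup\scc$, then $M\in Z$ if and only if $M_{\scc\scc}\in Z'$.
\end{lm}
\begin{proof}
Let $M\in V$ with $x_i\neq0$. The block $P=M_{\sa\sbb}$ has the entry $\pm x_i$ at $(j,j+1)$ for each $j\in\sa$. So it has an inverse $P^{-1}$, supported on $\sbb\times\sa$ and of order $-1$. Conjugate $M$ by $\exp(\xi)$, and then conjugate the result, again called $M$, by $\exp(\xi')$, where
\[
\xi=P^{-1}M_{\sa\scc}-M_{\scc\sbb}P^{-1},\qquad \xi'=\tfrac12\big(P^{-1}M_{\sa\sa}-M_{\sbb\sbb}P^{-1}\big).
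\]
Both matrices are strictly upper triangular. They are skew-adjoint, because reflections in $\Gamma$ exchange $\sa$ and $\sbb$. The block $P$ does not change, and the final matrix satisfies
\[
M_{\sa\scc}=M_{\scc\sbb}=0,\qquad M_{\sa\sa}P=PM_{\sbb\sbb}=:Q .
\]
Put $C=M_{\scc\sa}+M_{\sbb\scc}+M_{\sbb\sa}$ and $M'=M_{\scc\scc}$ for this final matrix.

Both steps can be reversed for arbitrary strictly upper triangular skew-adjoint $\xi,\xi'$ on the same blocks, and for arbitrary self-adjoint $Q$ on $\sa\times\sbb$ of order at least $2$. So $(\xi,\xi',P,Q,C,M')$ is a torus-equivariant system of coordinates on $\{x_i\ne0\}$. It descends to finite dimension: knowing $M$ modulo order $N$ amounts to knowing $\xi,\xi'$ modulo order $N-1$, then $P,C,M'$ modulo order $N$, and $Q$ modulo order $N+1$.

In these coordinates $E$ is given by
\begin{equation}\label{eq:slice}
\ord Q\ge N,\qquad \ord C\ge N-1,\qquad M'\in E'.
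\end{equation}
Indeed, the blocks $\sa\sbb$, $\sa\scc$, $\scc\sbb$, $\sa\sa$, $\scc\scc$ of the square of the final matrix are
\[
2Q,\qquad PM_{\sbb\scc},\qquad M_{\scc\sa}P,\qquad M_{\sa\sa}QP^{-1}+PM_{\sbb\sa},\qquad M'^2,
\]
so \eqref{eq:slice} is necessary. Conversely, \eqref{eq:slice} makes the final matrix equal to $P+M'$ modulo order $N-1$, and its square equal to $M'^2$ modulo order $N$.

The first two conditions in \eqref{eq:slice} are linear. This gives the bijection and the last assertion. The equivariant Chow ring of $\{x_i\neq0\}$ is the polynomial ring modulo $A+\alpha_i$. On $H_{\alpha_i}$, therefore, $\mdeg Z$ is $\mdeg Z'$ times the weights of the coordinates of $Q$ and $C$ that are set to zero. They are the following, with weights evaluated on $H_{\alpha_i}$.
\begin{itemize}
\item For $c$ as in \eqref{eq:p}: the entry $C_{c,i}$, of weight $A+z_c-z_i$; and if $i$ is bulk, also $C_{i+1,c+N}$, of weight $B-z_c+z_i$.
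\item For $i$ bulk in type $\hC$: the entries $C_{1-i,i}$ and $C_{i+1,n-i}$, on the left and right axes, of weights $w_-$ and $w_+$.
\item For $i$ bulk in types $\tO,\tm$: also $C_{1-i,i+n}$ and $C_{i+1,2n-i}$, on the right and left axes, of weights $w_--s$ and $w_+-s$; and $Q_{i,i+1+n}$, of weight $A-s$.
\item In types $\tO,\tm$: the entry $C_{i+1,i+n}$, of weight $2A-s$. If $i$ is a boundary node, it lies on the axis of the other boundary.
\end{itemize}
Entries on the axis of a closed boundary are not coordinates and are omitted. The product of the remaining weights is $p_i/2$.
\end{proof}

\subsection{Irreducible components}
Attach a position $(a,b)$ to each link of a pattern $\pi$: take $(j,k)$ for a chord $j<k$, take $(j,2L+1-j)$ for a link from $j$ to the right or identified boundary, and $(1-j,j)$ for a link to the left boundary. Consider the matrices in $V$ whose support is the union of the orbits $\Gamma(a,b)$ and $\Gamma(b,a+N)$ over all links. For these, $X$ is diagonal, so they lie in $E$. At the ends of a link, $s_j$ is the product of the two coordinates of that link, up to sign. At an unpaired site $s_j=0$.

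Let $\Mon_\pi$ be the nonempty set of such matrices for which different links give different values of $s_j$. These are the generic matrices $\underline\pi t$ of \cite{KZJ1,PZJ}. The labelling below is thus the one used in those papers.

\begin{prop}\label{prop:comp}
Exactly one component $E_\pi$ of $E$ meets $\Mon_\pi$, and it contains $\Mon_\pi$. On $E_\pi$ we have $s_j=s_k$ for each chord $(j,k)$, and $s_j=0$ for an unpaired site $j$. The map $\pi\mapsto E_\pi$ is a bijection from link patterns to the set of all irreducible components of $E$.
\end{prop}
\begin{proof}
We use induction on $L$. For $L\le1$ we have $E=V$, except in type $\tO$ with $L=1$, where $E=\{x_0x_1=0\}$. (If $N=4$, the entries of $M^2$ of length $2$ are $\pm x_0x_1$, and those of length $3$ are on the axes.) The statement is clear in these cases. Let $L\ge2$.

For a partition $I\sqcup J$ into nonempty sets, Lemma~\ref{lm:split} and induction describe the components that meet $E^\circ$. They correspond to the pairs $(\pi_1,\pi_2)$ of patterns on $I$ and $J$ that do not both have an unpaired site. Such pairs are the patterns $\pi$ with no chord between $I$ and $J$. The first two assertions for $\pi$ follow from those for $\pi_1$ and $\pi_2$.

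This covers all patterns except the single chord for $L=2$. In that case Lemma~\ref{lm:elim} shows that exactly one component meets $\{x_1\ne0\}$. On it $s_1=s_2$, because $MX=XM$ gives $x_1(s_1-s_2)=0$.

The identities $s_j=s_k$ that hold on $E_\pi$ determine the chords of $\pi$. So two patterns with the same component split along the same partitions, and they coincide by induction.

It remains to consider a component $Z$ on which all the $s_j$ are equal. Let $(a,b)$ be a shortest position whose entry is not identically zero on $Z$, and let $h=b-a$. Then $h<N$, since $E$ modulo order $N$ is a cone different from a point. Let $U\in V$ be supported on $\Gamma(b,a+N)$, with $U_{b,a+N}=1$. For $M\in Z$, both $MU$ and $UM$ have order at least $N$. Moreover $U^2=0$ unless $a\equiv b\pmod n$, and in that case $h=N/2$ and $\ord U^2=N$. Thus the irreducible set $Z+\C U$ lies in $E$, so it equals $Z$. In particular $h\le N/2$.

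On the line $M+\lambda U$, the function $s_j$ is constant for $j\notin\Gamma a\cup\Gamma b$. But $s_a$ is not constant if $M_{ab}\neq0$: it changes by $\lambda M_{ab}$ when $a\not\equiv b\pmod n$, and has a term $\pm\lambda^2$ otherwise. Hence $\Gamma a\cup\Gamma b=\Z$, which means that $L=2$ and $b\notin\Gamma a$.

We claim that $h=1$. This is immediate in type $\tp$. In type $\hC$ we have $h\le4$, so $(a,b)$ lies in a block $\{2k,2k+1\}\times\{2k+2,2k+3\}$. If $h>1$, then $Z$ is invariant under $G_0$ and $G_2$ by \eqref{eq:bdinv}. One of these groups mixes the rows of the block and the other mixes its columns. They move a nonzero entry to $(2k+1,2k+2)$, a contradiction. So $x_1$ is not identically zero on $Z$, and $Z$ is the component of the single chord.
\end{proof}

\section{From the Brauer loop schemes to the qKZ system}\label{sec:main}
From now on
\[
\psi_\pi=m_\pi\mdeg E_\pi,\qquad \Psi=\sum_\pi\psi_\pi\,\pi .
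\]
We write $\Psi'$ for the same vector in the smaller size obtained by removing an arch. Its arguments are the variables of the remaining sites.

\begin{thm}\label{thm:main}
In each of the types $\tp,\ti,\tc,\tO,\tm$, the following hold.
\begin{enumerate}
\item Every component of $E$ has codimension $d_L$ in $V$.
\item At each node that is not closed (with $i<L$ in type $\tp$),
\begin{equation}\label{eq:rec}
\Psi=p_i\,\varphi_i\Psi'\quad\text{on }H_{\alpha_i}.
\end{equation}
\item The vector $\Psi$ satisfies the qKZ system.
\item Every solution that is polynomial in $A,\eps,z_1,\dots,z_L$ equals $c(A,\eps)\Psi$ for a polynomial $c$. In particular, $\Psi$ is the unique nonzero solution of minimal degree, up to a constant.
\end{enumerate}
\end{thm}
\begin{remark}
This contains \cite[Theorem 5.1]{PZJ}. The ambient space there includes $L$ diagonal coordinates of weight $A$, so the vector $|\Phi\rangle$ of that theorem is $A^L\Psi$.
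\end{remark}

\subsection{The recurrence relations and the rotation equation}
By its last assertion, Lemma~\ref{lm:elim} matches the component $E_{\pi'}$ of $E'$ with the component that contains $\Mon_{\varphi_i\pi'}$. Hence
\begin{equation}\label{eq:arch}
E_\pi\subset V_i\quad\Longleftrightarrow\quad \pi\text{ has no arch at }i .
\end{equation}
For such $\pi$, the polynomial $\psi_\pi$ vanishes on $H_{\alpha_i}$. Since $m_{\varphi_i\pi'}=2m_{\pi'}$, the lemma gives the other components of \eqref{eq:rec}. This proves part (2).

In type $\tp$, the automorphism $(M_{jk})\mapsto(M_{j+1,k+1})$ of $E$ sends $\Mon_\pi$ to $\Mon_{\sigma\pi}$, hence $E_\pi$ to $E_{\sigma\pi}$. This proves \eqref{eq:rot}. We use this symmetry without comment to move the nodes under discussion away from the node $L$.

\subsection{The $f_i$ equation}
\begin{prop}\label{prop:f}
Part (1) of the theorem holds. Equation \eqref{eq:f} holds whenever $i$ is a bulk node and $\pi$ has no arch at $i$.
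\end{prop}
\begin{proof}
For such $i$ and $\pi$ we have $E_\pi\subset V_i$, and $s_i\neq s_{i+1}$ on $\Mon_\pi$. Consider the function $q_{21}\circ\mu$ on $G_i\times^{G_i^+}E_\pi$. It has weight $B-\alpha_i$, and $\mu$ maps its zero set into $E$. At $[g,M]$ its value is
\[
g_{21}\big(g_{22}(s_i-s_{i+1})-g_{21}q_{12}\big),
\]
where $s_i,s_{i+1},q_{12}$ are evaluated at $M$. Where $s_i\ne s_{i+1}$, each factor has one simple zero on $\mathbb P^1$, and the two zeros are distinct. So over this open set the divisor has two components, each of multiplicity one and of the dimension of $E_\pi$.

The first component maps isomorphically to an open subset of $E_\pi$. On the second, $\mu$ is also injective: the first column of $g$ spans the eigenline of $gqg^{-1}$ other than the first coordinate axis. The image of the second component is irreducible and lies in $E$. Taking $M\in\Mon_\pi$ and $g$ antidiagonal shows that it meets $\Mon_{f_i\pi}$. So it lies in $E_{f_i\pi}$, and $\dim E_\pi\le\dim E_{f_i\pi}$. By symmetry the dimensions are equal, and the image is dense in $E_{f_i\pi}$.

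Moves $\pi\mapsto f_i\pi$ of this kind can shorten any given link until some arch appears. Then \eqref{eq:rec} and induction give $\deg\psi_\pi=d_L$. If there is no link, then $E=V$ and $d_L=0$. This proves part (1).

Any further component of the divisor maps into $E\cap V_i\cap\{s_i=s_{i+1}\}$. By \eqref{eq:arch} this set contains no component of $E$. It has smaller dimension by part (1), and contributes nothing to the pushforward. Thus the divisor pushes forward to $[E_\pi]+[E_{f_i\pi}]$. Formula \eqref{eq:sweep} and $m_\pi=m_{f_i\pi}$ give \eqref{eq:f}.
\end{proof}

\subsection{The boundary exchange relations}
\begin{prop}\label{prop:K}
We have $T_i\Psi=\Psi$ at each boundary node.
\end{prop}
\begin{proof}
If $\pi$ has no arch at $i$, then $E_\pi$ is $G_i$-invariant by \eqref{eq:bdinv} and \eqref{eq:arch}. This settles the closed nodes and gives \eqref{eq:K1}.

Let $\pi$ have an arch at an open node $i$. The divisor of $x_i$ on $E_\pi$ is a cycle in $V_i$, where its multidegree is $\mdeg E_\pi$. Sweep it by $G_i$. By \eqref{eq:bdinv} the resulting cycle lies in $E\cap V_i$, and it has the dimension of $E$. So it equals $\sum_\rho n_{\pi\rho}[E_\rho]$, with integer coefficients and $\rho$ running over the patterns with no arch at $i$. By \eqref{eq:sweep},
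\begin{equation}\label{eq:c}
(A+\alpha_i)(-\partial_i)\psi_\pi=\sum_\rho c_{\pi\rho}\psi_\rho,\qquad c_{\pi\rho}=n_{\pi\rho}\,m_\pi/m_\rho .
\end{equation}
We must show that $c_{\pi\rho}$ is $2$ if $e_i\rho=\pi$, and $0$ otherwise.

\smallskip\noindent\emph{Reduction to one link.}
Fix $\rho$. Let $I$ consist of the site next to $i$ and its partner in $\rho$, if that partner is a site. Apply Lemma~\ref{lm:split}. The set $E^\circ$ is dense in $E_\rho$, and $G_i$ preserves the $s_j$. So $n_{\pi\rho}$ can be computed in $E^\circ$, and it vanishes unless $\pi$ splits as $(\pi_1,\pi_2)$.

In the product coordinates, $x_i$ depends only on $M_1$. On $\{x_i=0\}$, the group $G_i$ acts linearly on $\mathfrak o$, acts on $M_1$ as it does in size $|I|$, and fixes $M_2$. Now $n_{\pi\rho}$ is a sum over prime divisors of the order of vanishing of $x_i$ times the number of points in a general fiber of $\mu$ over $E_\rho$. The factors $\mathfrak o$ and $E_{\pi_2}$ change neither number. Therefore $c_{\pi\rho}=c_{\pi_1\rho_1}\delta_{\pi_2\rho_2}$. We may assume that $\rho$ has a single link, and we take $i=L$.

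\smallskip\noindent\emph{One site.}
Here the type is $\tO$, the pattern $\rho$ is linked to the left, and $\pi=e_1\rho$ is linked to the right. From $E=\{x_0x_1=0\}$ we get $\psi_\pi=2(A+\alpha_0)$ and $\psi_\rho=2(A+\alpha_1)$. Since $-\partial_1\alpha_0=2$, we find $c_{\pi\rho}=2$.

\smallskip\noindent\emph{Two sites.}
Here $\rho$ is the chord. Evaluate \eqref{eq:c} at $(z_1,z_2)=(-A/2,A/2)$. This point lies on $H_{\alpha_1}$, where all components of $\Psi$ except $\psi_\rho$ vanish. Hence
\[
2\,\psi_\pi(-A/2,-A/2)=c_{\pi\rho}\,\psi_\rho(-A/2,A/2).
\]
By the bulk recurrence, $\psi_\rho(-A/2,A/2)$ equals
\[
4A(2A-s)\quad(\ti),\qquad 8A(A-s)^2(2A-s)^3\quad(\tO),\qquad 8A(A-s)^2(2A-s)\quad(\tm).
\]
The boundary recurrence, applied twice, gives the same value for $\psi_\pi(-A/2,-A/2)$ if both sites of $\pi$ are linked to the right boundary, that is if $\pi=e_2\rho$. It gives $0$ otherwise.
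\end{proof}

\subsection{The $e_i$ equation}\label{sec:e}
We prove part (3) by induction on $L$, and may assume $L\ge2$. Define the \emph{defects}
\[
D_i=\Psi-T_i\Psi .
\]
They vanish at boundary nodes by Proposition~\ref{prop:K}. At a bulk node, $D_i$ lies in the image of $\varphi_i$ by Proposition~\ref{prop:f}. There $\check R_i$ acts trivially, so the identity $T_iD_i=-D_i$ becomes $\tau_iD_i=-D_i$. It follows that $D_i=\check R_i(\alpha_i)\Psi-\tau_i\Psi$, whose components are \eqref{eq:e}. The denominator of $D_i$ divides both $r(\alpha_i)$ and $r(-\alpha_i)$. Thus the components of $D_i$ are homogeneous polynomials of degree $d_L$, divisible by $\alpha_i$.

\subsubsection{Next to a closed boundary}
We need one more geometric fact.
\begin{lm}\label{lm:closed}
Let $j$ be a bulk node adjacent to a closed node $k$, and put $\alpha=\alpha_j$, $u=\alpha_j+\alpha_k$. Each component of $D_j$ has the form $\alpha(A+u)(a+bu)$, where $a$ and $b$ are polynomials invariant under $\tau_j$ and $\tau_k$.
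\end{lm}
\begin{proof}
Note that $\tau_j$ fixes $u$ and changes the sign of $\alpha$, while $\tau_k$ exchanges $\alpha$ and $u$. Let $\pi$ have an arch at $j$. We have $x_j=\pm M_{k-1,k}$. Put $x'=M_{k-1,k+1}$, of weight $A+u$. Let $Z$ be a component of $E_\pi\cap V_j$.

If $x'=0$ on $Z$, then $Z$ is a component of the $G_k$-invariant set $E_\pi\cap\{x_j=x'=0\}$. So $Z$ is $G_k$-invariant, and $\mdeg_{V_j}Z$ is $A+u$ times a $\tau_k$-invariant polynomial.

Suppose that $x'$ is not identically zero on $Z$. The position $(k-1,k+2)$ is on the closed axis, where both $M$ and $MX=t^{-1}M^3$ vanish. On $Z$ this gives $x'X_{k+1,k+2}=0$, so $X_{j,j+1}=0$. Also $s_j=s_{j+1}$ on $E_\pi$. Hence $Z$ lies in the $G_j$-invariant set $E\cap V_j\cap\{q\text{ scalar}\}$. This set contains no component of $E$, while $Z$ has codimension one in $E$. So $Z$ is a component of it, and $\mdeg_{V_j}Z$ is $\tau_j$-invariant.

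Summing over the divisor of $x_j$ gives $\psi_\pi=F_1+(A+u)F_2$, with $\tau_jF_1=F_1$ and $\tau_kF_2=F_2$. Thus
\begin{equation}\label{eq:F2}
\partial_j\psi_\pi=(A+u)\,\partial_jF_2 .
\end{equation}
Let $\mathbb F$ be the field of functions invariant under $\tau_j$ and $\tau_k$. The $\tau_k$-invariant functions have the $\mathbb F$-basis $1,\zeta,\zeta^2,\zeta^3$, where $\zeta=(u+\alpha)/2$. The operator $\partial_j$ sends these to $0$, $1$, $u$ and $u^2/2+(u^2+\alpha^2)/4$. As $u^2+\alpha^2\in\mathbb F$, both $\partial_j\psi_\pi$ and $\partial_jF_2$ lie in $\mathbb F+\mathbb Fu+\mathbb Fu^2$. Since $u$ has degree $4$ over $\mathbb F$, equation \eqref{eq:F2} forces $\partial_jF_2\in\mathbb F+\mathbb Fu$.

By \eqref{eq:e}, $\Sigma_\pi/r(\alpha)$ is a $\tau_j$-invariant polynomial. Since $\Sigma_\pi$ is $\tau_k$-invariant, $\Sigma_\pi=r(\alpha)r(u)\Theta$ for a polynomial $\Theta\in\mathbb F$. The $\pi$-component of $D_j$ is therefore $\alpha(A+u)F$, where the polynomial $F=\partial_jF_2+B(B-u)\Theta$ has the form $a+bu$ with $a,b\in\mathbb F$. Finally $b=\partial_kF$ and $a=F-bu$ are polynomials.
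\end{proof}

\subsubsection{The zeros of the defects}
Let $\Rt$ be the set of roots $z_a-z_b$ with $0<b-a<n$ and $(a,b)$ not on the axis of a closed boundary. The \emph{height} of such a root is $b-a$. Distinct $\Gamma$-orbits of these positions give distinct roots, so
\begin{equation}\label{eq:count}
|\Rt|=L(L-1)\ \text{ in type }\tp,\qquad |\Rt|=2L(L-1)+L\cdot\#\{\text{open nodes}\}\ \text{ in type }\hC .
\end{equation}
The permutation $\tau_j$ preserves the axes and reverses only the pairs in $\Gamma(j,j+1)$. Hence for $\gamma\in\Rt$ we have $\tau_j\gamma\in\Rt$, unless $\gamma=\alpha_j$ or $\gamma=-s-\alpha_j$.

Call $j$ a \emph{descent} or an \emph{ascent} of $\gamma$ if $\tau_j\gamma-\gamma$ is a negative or positive multiple of $\alpha_j$. If $\lambda_1,\dots,\lambda_L$ are the coefficients of $z_1,\dots,z_L$ in $\gamma$, this means $\lambda_j>\lambda_{j+1}$ or $\lambda_j<\lambda_{j+1}$ respectively. Here the indices are cyclic in type $\tp$, and $\lambda_0=\lambda_{L+1}=0$ in type $\hC$.

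\begin{prop}\label{prop:zeros}
If $\gamma$ and $\tau_j\gamma$ both belong to $\Rt$, then $D_j=0$ on $H_\gamma$.
\end{prop}
\begin{proof}
Since $\tau_jD_j=-D_j$, the statements for $\gamma$ and $\tau_j\gamma$ are equivalent. We therefore use induction on the height of $\gamma$, and consider only the nodes $j$ that are not ascents of $\gamma$.

\smallskip\noindent\emph{Step 1: simple roots.}
If $\gamma=\alpha_i$, then $j$ is neither equal nor adjacent to $i$. So $T_j$ commutes with $p_i\varphi_i$, after renumbering the nodes. The claim follows from \eqref{eq:rec} and the exchange relations for $\Psi'$. From now on $\gamma$ is not simple.

\smallskip\noindent\emph{Step 2: the braid relation.}
Let $j$ be a descent of $\gamma$, and let $k\ne j$ be a node that is not an ascent. Assume that $\gamma$ is not in the span of $\alpha_j,\alpha_k$. Then all other elements of its orbit under $\langle\tau_j,\tau_k\rangle$ lie in $\Rt$ and have smaller height. Apply the braid relation to $\Psi$ and telescope:
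\[
D_j+T_jD_k+T_jT_kD_j+\cdots=D_k+T_kD_j+T_kT_jD_k+\cdots .
\]
Restrict to $H_\gamma$. Applying $\tau_j$ and $\tau_k$ alternately to $\gamma$, along either word, never increases the height. So \eqref{eq:transport} and induction remove every term that comes after the first decrease. What remains, on $H_\gamma$, is
\begin{equation}\label{eq:braid}
D_j=D_k\quad\text{if $k$ is a descent},\qquad\qquad D_j=D_k+T_kD_j\quad\text{if }\tau_k\gamma=\gamma .
\end{equation}
In both cases, $D_j=0$ on $H_\gamma$ implies $D_k=0$ on $H_\gamma$.

\smallskip\noindent\emph{Step 3: adjacent nodes.}
Let $j$ be a bulk node, and $k$ an adjacent node that is not closed. We claim that either identity in \eqref{eq:braid} forces $D_j=0$ on $H_\gamma$.

For the first identity, no pattern has arches at both $j$ and $k$. For the second, let $\pi$ have an arch at $j$. Put $\rho=f_k\pi$ if $k$ is bulk, and $\rho=e_k\pi$ if $k$ is open. The $\rho$-components of $D_j$ and $D_k$ are zero. That of $T_kD_j$ is $\tau_k(D_j)_\pi$ times a coefficient that does not vanish identically on $H_\gamma$. The claim follows.

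\smallskip\noindent\emph{Step 4: roots not in the span of two simple roots.}
By Step 2 it suffices to find one descent $j$ with $D_j=0$ on $H_\gamma$. We may assume that no boundary node is a descent.

There is then a descent $j$ with an adjacent node $k$ that is not an ascent. Indeed, if some $\lambda_c$ is positive, take the last such $c$, and put $j=c$, $k=c+1$. We have $\lambda_{c+1}=0$ because $\gamma\ne\alpha_c$, and $\lambda_{c+2}\le0$. If no coefficient is positive, take the first $c$ with $\lambda_c<0$, and put $j=c-1$, $k=c-2$.

Steps 2 and 3 conclude unless $k$ is closed. In that case $\tau_k\gamma=\gamma$, and we use Lemma~\ref{lm:closed}. By induction $a+bu$ vanishes on $H_{\tau_k\tau_j\gamma}$. Applying $\tau_j\tau_k$ and $\tau_k\tau_j\tau_k$, we see that $a-b\alpha$ and $a-bu$ vanish on $H_\gamma$. Hence so do $a$, $b$ and $D_j$.

\smallskip\noindent\emph{Step 5: roots in the span of $\alpha_j$ and $\alpha_k$.}
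Here $j$ and $k$ are adjacent, and one of them is a descent. It suffices to show that $D_j=D_k=0$ on $H_\gamma$, since Step 2 then handles the other nodes. There are three cases.

\smallskip
(a) \emph{$\gamma=\alpha_j+\alpha_k$, with $j$ and $k=j+1$ bulk.}
Put $u=-\alpha_j$ and $v=-\alpha_k$, so that $u+v=A$ on $H_\gamma$. The relations $e_j\varphi_k=\varphi_j$, $e_k\varphi_j=\varphi_k$ and $f_j\varphi_k=f_k\varphi_j$ give
\begin{equation}\label{eq:fusion}
r(u)\check R_j(u)\varphi_k=r(v)\check R_k(v)\varphi_j=Bu\,\varphi_j+Bv\,\varphi_k+uv\,f_j\varphi_k .
\end{equation}
By \eqref{eq:rec}, on $H_\gamma$ both $T_j\Psi$ and $T_k\Psi$ are scalar multiples of this operator applied to the same vector $\Psi'(\dots,z_{j-1},z_{j+1},z_{j+3},\dots)$. So is their difference $D_k-D_j$. But that difference has no component in the image of $f_j\varphi_k$. Hence $D_j=D_k$ on $H_\gamma$, and both vanish by Step 3.

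\smallskip
(b) \emph{$\gamma=\alpha_j+\alpha_k$, with $k$ a boundary node.}
If $k$ is closed, Lemma~\ref{lm:closed} gives the result. Let $k$ be open, and put $\alpha=\alpha_j$. On $H_\gamma$ we have $\alpha_k=-A-\alpha$. So by \eqref{eq:rec}, the vector $\Psi=T_k\Psi$ is a scalar multiple of $W(\alpha)\Psi'$, where
\[
W(\alpha)=2(A+\alpha)\,e_k\varphi_j-\alpha\,\varphi_j .
\]
From $e_je_k\varphi_j=\varphi_j$ and $f_je_k\varphi_j=e_k\varphi_j$ we get $\check R_j(\alpha)W(\alpha)=\frac{B+\alpha}{B-\alpha}W(-\alpha)$. Since $\tau_j$ preserves $H_\gamma$, the defect $D_j$ is also a scalar multiple of $W(\alpha)\Psi'$ there. It has no component in the image of $e_k\varphi_j$, so it is zero.

\smallskip
(c) \emph{$\gamma=2\alpha_j+\alpha_k$, with $k$ open.}
Take $k=L$, so that $H_\gamma$ is $z_{L-1}=-A/2$. Put $z=z_L$, $u=A/2+z$, $v=A/2-z$, and
\[
Y(z)=r(u)\check R_j(u)\varphi_L=(Bv+Bu\,e_j+uv\,f_j)\varphi_L .
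\]
By \eqref{eq:rec}, on $H_\gamma$ we have
\[
T_j\Psi=\frac{p_L(z_1,\dots,z_{L-2},z)}{r(u)}\,Y(z)\,\Psi'(z_1,\dots,z_{L-2},z).
\]
The factors of $p_L$ that involve $z$ are $r(u)$ and, in types $\tO,\tm$, also $(3A/2-s)^2-z^2$. So the scalar in front is even in $z$.

Let $e'$ and $\check R'$ be the operators at the right boundary in size $L-1$. The diagrams give
\[
e_L\varphi_L=\varphi_L,\qquad e_Le_j\varphi_L=e_Lf_j\varphi_L=f_j\varphi_Le'=\varphi_Le',\qquad e_j\varphi_Le'=e_j\varphi_L .
\]
Since $\check R_L(2z)=(v+2z\,e_L)/u$, it follows that
\[
\check R_L(2z)\,Y(z)=v(B+Be_j+vf_j)\varphi_L+2z(B+v)\varphi_Le'=Y(-z)\,\check R'(2z).
\]
By the boundary relation for $\Psi'$, the vector $T_j\Psi$ is thus fixed by $T_L$ on $H_\gamma$. The same then holds for $D_j$. As $D_L=0$, this is the second identity in \eqref{eq:braid}, and Step 3 applies.
\end{proof}

\subsubsection{Counting}
Let $i$ be a bulk node. By Proposition~\ref{prop:zeros}, each component of $D_i$ is divisible by $A+\gamma$ for all but two of the roots $\gamma\in\Rt$. It is also divisible by $\alpha_i$. This makes $|\Rt|-1$ pairwise nonproportional linear factors. By \eqref{eq:count}, their number is
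\[
\begin{array}{c|ccccc}
&\tp&\ti&\tc&\tO&\tm\\\hline
|\Rt|-1&L^2-L-1&2L^2-1&2L^2-2L-1&2L^2-1&2L^2-L-1
\end{array}
\]
For $L\geq2$ it exceeds the degree $d_L$ in every type. So $D_i=0$, and part (3) is proved.

\subsection{Uniqueness}
\begin{prop}\label{prop:unique}
Let $\K$ be a field containing $\C(A,\eps)$. Every solution $\Psi^*$ of the qKZ system with components in $\K[z_1,\dots,z_L]$ lies in $\K\Psi$.
\end{prop}
\begin{proof}
We start with two observations. First, if $i$ is not closed, then on $H_{\alpha_i}$ the vector $\Psi^*=\check R_i(A)\tau_i\Psi^*$ lies in the image of $\varphi_i$. Second, a solution that vanishes on some $H_{\alpha_i}$ is zero. Indeed, every form $z_a-z_b$ with $a\not\equiv b\pmod n$ has an ascent. By following ascents from $\alpha_i$ and using \eqref{eq:transport}, we find infinitely many hyperplanes on which the solution vanishes.

We use induction on $L$, for all $\K$ at once. The case $L=0$ is trivial. For $L=1$ the equations make the sum of the components periodic in $z_1$, hence constant. This sum is nonzero for $\Psi$, so we may assume that it is zero for $\Psi^*$. That settles all types but $\tO$. In type $\tO$, one of the two components vanishes on $H_{\alpha_1}$ by the first observation. So both do, and $\Psi^*=0$.

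Let $L\ge2$. For $1\le j<L$, define a rational vector $\Xi_j$ by
\[
\Psi^*(y_1,\dots,y_{j-1},\zeta,\zeta+A,y_j,\dots,y_{L-2})=p_j\,\varphi_j\,\Xi_j(\zeta;y_1,\dots,y_{L-2}).
\]
On $H_{\alpha_j+\alpha_{j+1}}$, the equation $T_j\Psi^*=T_{j+1}\Psi^*$ and \eqref{eq:fusion} show that $\Xi_j$ and $\Xi_{j+1}$ are proportional, with a ratio that does not depend on the solution. The ratio is $1$ for $\Psi$. Hence $\Xi=\Xi_j$ is independent of $j$.

The vector $\Xi$ solves the system of size $L-2$ over $\K(\zeta)$. To see this, take $j=L-1$ for the relation at the left boundary, and $j=1$ for the bulk and the right boundary. For the rotation equation compare $j=2$ with $j=1$.

Over $\K(\zeta)$, the poles of $\Xi$ lie on factors of $p_j$, which are hyperplanes of the form $y_c=\pm\zeta+\text{const}$. No $R$- or $K$-matrix of size $L-2$ has a pole on such a hyperplane. So the finite set of poles is invariant under all the substitutions that occur in the system. These generate the translations $y_c\mapsto y_c+s$, and therefore there are no poles. By induction $\Xi=c(\zeta)\Psi'$ for some $c\in\K(\zeta)$. In other words,
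\[
\Psi^*=c(z_j)\Psi\quad\text{on }H_{\alpha_j},\qquad 1\le j<L .
\]

In type $\tp$, applying \eqref{eq:rot} $L$ times gives $c(\zeta+s)=c(\zeta)$. In type $\hC$, the operator $T_LT_{L-1}T_L$ fixes both $\Psi^*$ and $\Psi$. It is the substitution $z_{L-1}\leftrightarrow-z_L$, which preserves $H_{\alpha_{L-1}}$, followed by a matrix with no pole there. Hence $c(\zeta)=c(-A-\zeta)$. In the same way $T_0T_1T_0$ gives $c(\zeta)=c(-A-s-\zeta)$. In all types, then, $c$ is periodic and so constant. The solution $\Psi^*-c\Psi$ vanishes on $H_{\alpha_1}$, and is zero.
\end{proof}

\subsection{Conclusion}
To deduce part (4) from Proposition~\ref{prop:unique}, we must check that no nonconstant polynomial in $A,\eps$ alone divides all the $\psi_\pi$.

In types other than $\tO$ this follows from \eqref{eq:rec} by induction. We use $p_1$ in types $\tp,\tc$ and $p_L$ in types $\ti,\tm$; each linear factor of these polynomials involves some $z_j$.

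In type $\tO$, let $\pi$ link every site to the right boundary, and put
\[
\Pi=\prod_{j=1}^L(A-2z_j-s)\prod_{1\le j<k\le L}r(z_j-z_k)\,r(-z_j-z_k-s).
\]
By \eqref{eq:f}, $\psi_\pi/r(\alpha_i)$ is $\tau_i$-invariant for $0<i<L$. By \eqref{eq:K1}, $\psi_\pi/(A+\alpha_0)$ is $\tau_0$-invariant. The same holds for $\Pi$. So $\psi_\pi/\Pi$ is invariant under $\tau_0,\dots,\tau_{L-1}$, and in particular under $z_j\mapsto-z_j-s$ for all $j$ at once. This substitution sends $\Pi$ to a polynomial coprime to $\Pi$, so the quotient has no poles. Since $\deg\Pi=d_L$, the component $\psi_\pi$ is a nonzero constant times $\Pi$, all of whose factors involve some $z_j$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
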